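\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{.4\linespacing}{-\fontdimen2\font}{\normalfont\bfseries}}
\def\subsubsection{\@startsection{subsubsection}{3}\z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\Lambda}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
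\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uh}{\hat{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[From atomistic dynamics to Griffith's criterion]{From atomistic dynamics to Griffith's criterion in anti-plane fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the macroscopic law of crack growth from the overdamped motion of a square lattice with nonlinear nearest-neighbour interactions in anti-plane shear. The stress intensity factors at which the infinite lattice admits a crack equilibrium form an interval $[K_-,K_+]$, which always contains the Griffith value. In a large, slowly loaded strip the atomistic gradient flow converges to a rate-independent evolution in which the crack advances at $K_+$ and heals at $K_-$. For generic potentials the resulting toughness is strictly larger than the surface energy. The results hold for a general class of crystals with a cleavage plane, and for two classes of homogeneous crystals in which every bond can break. For identical, nearly brittle bonds we compute $K_\pm$ exactly.
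\end{abstract}
\maketitle

\section{Introduction}
According to Griffith \cite{Gr}, a crack in a brittle solid grows once the elastic energy released per unit advance reaches the energy $\gamma$ of the new surfaces. In a crystal, however, bonds break one at a time, and each may have an energy barrier to cross. A crack can then stay at rest over a range of loads, an effect found in \cite{THR} and known as \emph{lattice trapping}. A basic task for an atomistic theory of fracture is to decide whether the motion of the atoms yields Griffith's criterion at large scales, and with which toughness.

A rigorous description of an atomistic crack tip was given by Buze, Hudson and Ortner \cite{BHO1}. They removed the bonds along a half-line, imposed the continuum crack field at infinity, and proved existence, stability and decay of equilibria at small loads; see \cite{BB} for finer asymptotics. In \cite{BHO2} they restored the missing bonds, so that the tip can move, and described propagation through a snaking curve of equilibria whose existence was assumed. For one potential, Qian \cite{Qi} has recently verified such a curve by a computer-assisted proof. Linear lattices whose bonds snap along a given line were solved by Slepyan \cite{Sl}; see also \cite{MG,Th}. These works do not derive an evolution law for a macroscopic crack.

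The available passages from atoms to a continuum crack in two or more dimensions rest on global minimisation. This applies to the static $\Gamma$-limits, for example \cite{Ch,FSc}, and to the convergence of quasi-static evolutions proved by Friedrich and Seutter \cite{FSe}. Global minimisers ignore energy barriers, and the toughness so obtained is the surface energy. Theories of crack growth by local stability \cite{NO,KMZ}, on the other hand, take the toughness as given. Hysteresis has been derived from discrete models for one-dimensional chains \cite{MPPT,MT}, where there is no crack tip singularity.

Here we pass to the limit in the atomistic gradient flow itself, with reversible interactions and with no fracture criterion built into the model. We first determine the set of loads at which the infinite lattice has a crack equilibrium. It is an interval $[K_-,K_+]$ containing $\sqrt\gamma$, generically in its interior. We then prove that a macroscopic crack obeys Griffith's criterion with toughness $K_+^2$ when it grows and $K_-^2$ when it heals. Thus the form of the criterion survives, but its constant is generically not the one given by the $\Gamma$-limit. To our knowledge this is the first derivation of the criterion from the equations of motion of a two-dimensional lattice.

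The proofs use order in place of linearisation. We characterise $K_\pm$ by super- and subsolutions, as is done for pinning intervals in free boundary problems \cite{CL,FSm,Fe}. Outside $[K_-,K_+]$ we construct a core that moves by one lattice spacing, and we glue it to the continuum field of the specimen. No information on the bifurcation diagram is needed. The method requires a scalar displacement, and we assume mirror symmetry about the crack plane; Section \ref{conclusion} discusses these restrictions.

\paragraph{Outline:}
Section \ref{main} states the results: the trapping range in Section \ref{model}, the macroscopic law in Section \ref{macro}, and the case of homogeneous crystals in Section \ref{homog}. Section \ref{conclusion} discusses their scope, and Section \ref{proofs} contains the proofs.

\section{Main results}\label{main}
\subsection{Discrete kinematics}
Let $\La:=(\Z+\frac12)^2$. A bond is a pair $b=(m,m+e_i)$, and its strain under a displacement $u\colon\La\to\R$ is $D_bu:=u(m+e_i)-u(m)$. Bonds that cross $\{x_2=0\}$ are called \emph{plane bonds}, and the others \emph{bulk bonds}. Displacements are odd in $m_2$, and we regard them as functions on $\La^+:=\La\cap\{m_2>0\}$. We write
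\[
\Sigma:=\La\cap\{m_2=\tfrac12\},\qquad \Gamma:=\Sigma\cap\{m_1<0\},\qquad \Pi:=\Sigma\setminus\Gamma .
\]
The plane bond at $m\in\Sigma$ has strain $2u(m)$. The shift $\tau u(m):=u(m-e_1)$ moves a configuration to the right, and $u$ is called \emph{monotone} if $\tau u\ge u$.

\subsection{The atomistic model and its trapping range}\label{model}
We begin with a crystal that has a cleavage plane. Its formal energy is
\begin{equation}\label{energy}
\sum_{b\text{ bulk}}\psi_b(D_bu)+\sum_{b\text{ plane}}\phi(D_bu),
\end{equation}
where $\psi_b=\psi_i$ if $b$ is parallel to $e_i$. The potentials are even, vanish at zero, have Lipschitz derivatives, and satisfy the following conditions.
\begin{enumerate}[label=(P\arabic*)]
\item Near zero $\psi_i$ is $C^4$, with $\psi_i''(0)=1$. The force $\psi_i'$ is strictly increasing, and $\psi_i'(s)\ge cs$ for $s\geq0$ and some $c>0$.
\item There are $0<s_*<R$ such that $\phi=\psi_2$ on $[0,s_*]$, $\phi'>0$ on $(0,R)$, and $\phi'=0$ on $[R,\infty)$.
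\end{enumerate}
No plane bond is removed. A plane bond is \emph{broken} while its strain is at least $R$, and it then carries the energy $\gamma:=\phi(R)$. With $f(a):=\phi'(2a)$, the force on $m\in\La^+$ is
\[
F[u](m):=\Lc u(m)-f(u(m))\one_\Sigma(m),\qquad
\Lc u(m):=\sum_{n\in\La^+,\,|n-m|=1}\psi_{(m,n)}'\big(u(n)-u(m)\big).
\]
In polar coordinates, the far-field predictor is
\[
\uh:=r^{1/2}\Theta,\qquad \Theta:=\tfrac{2}{\sqrt\pi}\sin\tfrac\theta2 .
\]
It is normalised so that $K\uh$ has energy release rate $K^2$. Griffith's critical load is therefore $\sqrt\gamma$, and the loading parameter of \cite{BHO1} is $2K/\sqrt\pi$.

\begin{definition}
A function $u\ge0$ on $\La^+$ has \emph{load} $K>0$ if $u(m)/\uh(m)\to K$ as $|m|\to\infty$. It is a \emph{crack equilibrium} if moreover $F[u]=0$.
\end{definition}

\begin{theorem}\label{thm:range}
There are constants
\[
0<K_-\le\sqrt\gamma\le K_+<\infty
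\]
such that a crack equilibrium with load $K$ exists if and only if $K\in[K_-,K_+]$. It can be chosen monotone, with $|u-K\uh|\le Cr^{-1/4}\Theta$ and with $D(u-K\uh)$ square summable over the bulk bonds. If $K>K_-$ and the potentials are $C^2$, it can also be chosen with nonnegative second variation.
\end{theorem}

\begin{theorem}\label{thm:generic}
Fix $\psi_1,\psi_2,s_*$ and $R$. The set of potentials $\phi$ satisfying \textup{(P2)} for which
\[
K_-<\sqrt\gamma<K_+
\]
is open with respect to uniform convergence of $\phi'$. Every $\phi$ can be moved into this set by adding to $\phi'$ an arbitrarily $C^\infty$-small function in $C_c^\infty(s_*,R)$.
\end{theorem}

Both theorems are proved in Section \ref{P-range}. Some potentials have $K_-=K_+$, as Remark \ref{rem:free} shows.

\subsection{The macroscopic law of crack growth}\label{macro}
The specimen is the strip $|m_2|\le H$, where $H\in\N+\frac12$. Let $g\colon[0,1]\times\R\to\R$ be smooth and bounded together with all its derivatives, with $\inf g>0$. We consider the gradient flow
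\begin{equation}\label{flow}
\nu\,\dot u_H=F[u_H]\quad\text{for }m_2<H,\qquad u_H=\sqrt H\,g(t,m_1/H)\quad\text{for }m_2=H .
\end{equation}
It has a unique bounded solution for bounded initial data. We assume that $\nu=\nu_H>0$ satisfies $\nu H^2\to0$, which says that the loading is slow compared with the elastic relaxation of the strip.

For a bounded smooth $h$ and $\ell\in\R$, let $U[h,\ell]$ be the bounded harmonic function on $\R\times(0,1)$ with
\[
U(x_1,1)=h(x_1),\qquad \partial_2U(x_1,0)=0\ \ (x_1<\ell),\qquad U(x_1,0)=0\ \ (x_1>\ell).
\]
Near the tip, $U[h,\ell](x)\sim\Kc[h,\ell]\,\uh(x-\ell e_1)$, with the stress intensity factor
\begin{equation}\label{sif}
\Kc[h,\ell]=\frac\pi2\int_\R\frac{e^{-\pi x}}{(1+e^{-\pi x})^{3/2}}\,h(\ell+x)\,dx .
\end{equation}
The weight has integral one. We set $U_H[h,\ell](m):=\sqrt H\,U[h,\ell](m/H)$ and $K(t,\ell):=\Kc[g(t),\ell]$.

\begin{definition}
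Displacements $u_H$ \emph{converge to the crack} $(h,\ell)$ if, for every small $\eta>0$ and all large $H$,
\[
U_H[h-\eta,\ell-\eta]\le u_H\le U_H[h+\eta,\ell+\eta].
\]
\end{definition}
This implies $H^{-1/2}(u_H-U_H[h,\ell])\to0$ uniformly. It also implies that all plane bonds to the left of $H(\ell-2\eta)$ are broken, and that those to the right of $H(\ell+2\eta)$ have strain $O(H^{-1/2})$.

The limit evolution is defined by applying Griffith's criterion incrementally. Take $\ell_0\in\R$, a partition $P=\{0=t_0<\dots<t_n=t\}$ and an offset $\kappa\in\R$. With $K_i:=K(t_i,\cdot)+\kappa$, let
\begin{equation}\label{scheme}
\ell_i:=\begin{cases}
\min\{\ell\ge\ell_{i-1}: K_i(\ell)\le K_+\}&\text{if }K_i(\ell_{i-1})>K_+,\\
\max\{\ell\le\ell_{i-1}: K_i(\ell)\ge K_-\}&\text{if }K_i(\ell_{i-1})<K_-,\\
\ell_{i-1}&\text{otherwise.}
\end{cases}
\end{equation}
If one of these sets is empty, the scheme stops at $\pm\infty$. To keep the tip bounded for small $\kappa$, we assume
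\[
\liminf_{x\to-\infty}\min_tg(t,x)>K_-,\qquad \limsup_{x\to+\infty}\max_tg(t,x)<K_+ .
\]
Each step is nondecreasing in $\ell_{i-1}$ and in $\kappa$, so we may define
\[
\ell^-(t):=\lim_{\kappa\uparrow0}\,\limsup_{|P|\to0}\ell_n,\qquad
\ell^+(t):=\lim_{\kappa\downarrow0}\,\liminf_{|P|\to0}\ell_n .
\]
Two envelopes are needed because the crack may jump. The following is our main result.

\begin{theorem}\label{thm:main}
Let $u_H$ solve \eqref{flow}, and let $u_H(0)$ converge to the crack $(g(0),\ell_0)$. Then, for every $t\in(0,1]$, every small $\eta>0$ and all large $H$,
\begin{equation}\label{squeeze}
U_H[g(t)-\eta,\ell^-(t)-\eta]\le u_H(t)\le U_H[g(t)+\eta,\ell^+(t)+\eta].
\end{equation}
Hence $u_H(t)$ converges to the crack $(g(t),\ell(t))$ whenever $\ell^-(t)=\ell^+(t)=:\ell(t)$. This equality holds in the following situations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any $g$ and $t$, it holds for the loading $g+c$, for all but countably many small constants $c$.
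\item If each $K(t,\cdot)$ is strictly decreasing and $K(0,\ell_0)\in[K_-,K_+]$, it holds for all $t$. The tip $\ell$ is continuous and satisfies
\[
K_-\le K(t,\ell(t))\le K_+ .
\]
It is locally nonincreasing where $K(t,\ell(t))<K_+$, and locally nondecreasing where $K(t,\ell(t))>K_-$.
\item If $K$ is strictly increasing in $t$ and $K(0,\ell_0)>K_-$, it holds for all but countably many $t$, with
\[
\ell(t)=\inf\{\ell\ge\ell_0: K(t,\ell)<K_+\}.
\]
\end{enumerate}
\end{theorem}
The proof is in Section \ref{P-main}. In case (c) the limit is the quasi-static Griffith evolution of \cite{NO}, including its jumps, with toughness $K_+^2$.

\subsection{Crystals without a prescribed crack path}\label{homog}
In a \emph{homogeneous crystal}, all vertical bonds carry the potential $\phi$, and all horizontal bonds carry an even potential $\phi_1$ with Lipschitz derivative. We suppose that $\phi_1=\psi_1$ on some interval $[0,s_1]$, that (P1) and (P2) hold, and that
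\[
\sigma:=\max\phi'=\phi'(s_*).
\]
Beyond $s_1$ the potential $\phi_1$ is arbitrary, so every bond may break. The $\psi_i$ now serve only as auxiliary convex extensions, and we take $\psi_1''=1$ beyond $s_1$ and $\psi_2''=1$ beyond $s_*$. We treat two classes.
\begin{enumerate}
\item[(L)] \emph{Layered crystals:} $\phi_1'\big(\frac{s_1-R}2\big)>9C_1R+2\sigma$, where $s_1>R$ and $C_1$ is the Lipschitz constant of $\psi_1'$.
\item[(I)] \emph{Identical, nearly brittle bonds:} $\phi_1=\phi$, $\phi'(s)=s$ on $[0,1]$, $\phi''\le1$ and $R\le1+\eta_0$. Here $s_1=1$, and $\eta_0>0$ is a small absolute constant.
\end{enumerate}
Class (I) contains $C^\infty$ potentials, for which the homogeneous crystal is the model of \cite{BHO2}.

\begin{theorem}\label{thm:hom}
In the setting of Theorem \ref{thm:main}, suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The crystal is of class \textup{(L)}, and the bulk strains of $u_H(0)$ tend to zero uniformly.
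\item The crystal is of class \textup{(I)}, $|\partial_tg|\le-C\partial_xg$ for some $C>0$, and $u_H(0)$ is monotone with $F[u_H(0)]=0$ for $m_2<H$.
\end{enumerate}
Then, for large $H$ and at all times, horizontal strains are bounded in modulus by $s_1$ and vertical bulk strains by $s_*$. Hence $u_H$ is the gradient flow of the homogeneous crystal, and Theorem \ref{thm:main} holds for that flow.

Such initial data exist for every $\ell_0$ in case \textup{(i)}, and whenever $K_-<K(0,\ell_0)<K_+$ in case \textup{(ii)}. In both classes, the monotone equilibria of Theorem \ref{thm:range} are equilibria of the homogeneous crystal.
\end{theorem}
An example of (ii) is a wedge pushed in and out, $g(t,x)=g_0(x-y(t))$ with $g_0$ decreasing.

\begin{theorem}\label{thm:explicit}
For a crystal of class \textup{(I)},
\begin{equation}\label{explicit}
[K_-,K_+]=\Big\{\sqrt{\tfrac{\sqrt2-1}{2}}\,\big(s+\sqrt2\,\phi'(s)\big)\ :\ 1\le s\le1+\sqrt2\Big\}.
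\end{equation}
In particular, $K_\pm^2/\gamma\to\sqrt2\pm1$ as $R\downarrow1$.
\end{theorem}
These two theorems are proved in Section \ref{P-hom}. The limiting ratios are those known for snapping springs \cite{Sl,MG}.

\begin{remark}\label{rem:free}
Formula \eqref{explicit} also holds for the model \eqref{energy} with $\psi_i(s)=s^2/2$ and $\phi'(s)=\min\{s,(1+\sqrt2-s)_+/\sqrt2\}$ for $s\ge0$. For this potential $K_-=K_+$, so the word ``generic'' cannot be dropped from our conclusions.
\end{remark}

\section{Conclusion and discussion}\label{conclusion}
The crack problem on the infinite lattice introduced in \cite{BHO1,BHO2} is the cell problem for macroscopic fracture: its extreme loads are the thresholds of the limit evolution.

\paragraph{Toughness and surface energy:}
Generically a growing crack releases more elastic energy than it stores in broken bonds, however large the specimen and however slow the loading. For identical, nearly brittle bonds the ratio is close to $1+\sqrt2$. A limit taken along global minimisers does not detect this difference.

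\paragraph{Identical bonds with gradual softening:}
Theorems \ref{thm:range}, \ref{thm:generic} and \ref{thm:main} allow any softening law of finite range on the cleavage plane. When all bonds are identical, we exclude breaking off the plane only for class (I) and for the loadings in Theorem \ref{thm:hom}(ii). In particular, the Gaussian potential of \cite{BHO1,Qi} is not covered. The folds certified in \cite{Qi}, near $0.459$ and $0.462$, do enclose the Griffith value, which is $\sqrt{2/(3\pi)}\approx0.4607$ in that normalisation.

\paragraph{In-plane models and inertia:}
Vectorial models and undamped dynamics have no comparison principle, and our proofs do not apply to them. We also leave open the effect of perturbations that break the mirror symmetry.

\section{Proofs}\label{proofs}
\subsection{Preliminaries}
Put $A:=R/2$ and $a_*:=s_*/2$. The function $f$ is increasing on $[-a_*,a_*]$, positive on $(0,A)$ and zero on $[A,\infty)$. We call $u$ a subsolution if $F[u]\ge0$ and a supersolution if $F[u]\le0$. We use four elementary facts.

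\paragraph{(M)} If $u\le v$ and $u(m)=v(m)$, then $F[u](m)\le F[v](m)$, strictly unless $u=v$ at all neighbours of $m$. Thus finite-valued infima of supersolutions are supersolutions, and finite-valued suprema of subsolutions are subsolutions. A subsolution that touches a supersolution from below coincides with it. Since $F$ is Lipschitz on $\ell^\infty$, Gronwall's inequality gives the comparison principle for \eqref{flow}. Subsolutions of the flow may jump downwards in time, and supersolutions upwards.

\paragraph{(C)} Let $\Omega\subset\La^+$. Suppose that $u\le v$ at the sites outside $\Omega$ adjacent to $\Omega$, that $\limsup(u-v)\le0$ at infinity in $\Omega$, and that $\Lc u\ge\Lc v$ at the sites of $\Omega$ where $u>v$. Then $u\le v$ in $\Omega$. Indeed, at a highest point where $u-v$ attains a positive maximum we would have $\Lc u<\Lc v$.

\paragraph{(H)} If $u\ge0$ at $m$ and at its neighbours, and $F[u](m)\le0$, then $u(n)\le Cu(m)$ for each neighbour $n$. This follows from $cs\le\psi_i'(s)\le Cs$ and $f(s)\le Cs$ for $s\ge0$.

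\paragraph{(R)} If $u$ is bounded below and $\Lc u\le0$ on $\La^+$, then $u$ is constant. The same holds if $u$ is bounded above and $\Lc u\ge0$. Indeed, $\Lc u$ is the Laplacian of $u$ for the conductances $\psi_b'(D_bu)/D_bu\in[c,C]$. This network is recurrent, by P\'olya's theorem and Rayleigh's monotonicity principle \cite[Chapter 2]{LP}.

\smallskip
The next estimate gains a factor near the intact part of the plane, where our barriers vanish.

\begin{lemma}\label{lem:cons}
Let $p=(p_1,0)$, $\Pi_p:=\Sigma\cap\{m_1>p_1\}$, $m\in\La^+$ and $8\le d\le|m-p|$. Put
\[
\vartheta:=\min\big\{1,\dist(m,[p_1,\infty)\times\{0\})/d\big\}.
\]
Suppose that $V$ extends smoothly across $\{x_2=0\}$, by even reflection to the left of $p$ and by odd reflection to the right. Suppose also that $|\nabla^kV|\le Md^{-k}$ for $1\le k\le5$ within distance $d/2$ of $m$, with $M/d$ sufficiently small. Then
\[
\big|\Lc V-f(V)\one_{\Pi_p}-\Delta V\big|(m)\le C(M+M^3)\,d^{-4}\,\vartheta .
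\]
This remains true if $V$ is defined only for $x_2\le H$, provided that $m_2<H$ and $d\le H$.
\end{lemma}
\begin{proof}
For the reflected function, put $E(x):=\sum_{i,\pm}\psi_i'(V(x\pm e_i)-V(x))-\Delta V(x)$. By the two reflection rules, $E(m)$ is the quantity to be estimated. Write $\psi_i'(s)=s+n_i(s)$, where $|n_i^{(k)}(s)|\le C|s|^{3-k}$ for $k\le3$ and small $s$. Taylor's formula gives
\[
|E|+d|\nabla E|\le C(M+M^3)d^{-4}
\]
within distance $d/4$ of $m$, wherever $E$ is defined. This suffices if $\vartheta\ge\frac14$. Otherwise $\vartheta=m_2/d$, and $E(m_1,0)=0$ by oddness, so we integrate the gradient bound.
\end{proof}

Our far-field barriers are
\[
W^\pm_{K,B}:=(Kr^{1/2}\pm Br^{-1/4})\,\Theta .
\]
\begin{lemma}\label{lem:W}
For every $\bar K\ge1$ there are $r_0,c_0>0$ with the following property. If $0\le K\le\bar K$, $|m|\ge r_0$ and $1\le B\le c_0|m|^{5/4}$, then at $m$
\[
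\pm\big(\Lc W^\pm_{K,B}-f(W^\pm_{K,B})\one_\Pi\big)<0,
\]
and $|W^\pm_{K,B}(m)|\le a_*$ if $m\in\Pi$.
\end{lemma}
\begin{proof}
We have $\Delta W^\pm_{K,B}=\mp\frac3{16}Br^{-9/4}\Theta$. Apply Lemma \ref{lem:cons} with $p=0$, $d=r$ and $M=C(Kr^{1/2}+Br^{-1/4})$; here $\vartheta$ is comparable to $\Theta$. The ratio of the error to $Br^{-9/4}\Theta$ is at most $C(\bar K^3r^{-1/4}+r^{-2}+c_0^2)$. On $\Pi$ we have $|W^\pm_{K,B}|\le C(\bar Kr^{-1/2}+c_0)$. Take $c_0$ small and $r_0$ large.
\end{proof}

Below, $\bar K$ exceeds all loads under discussion. We put $B_0:=\bar Kr_0^{3/4}$ and $B(\rho):=c_0\rho^{5/4}$, and we enlarge $r_0$ so that $B_0\le B(r_0)$.

\subsection{Stationary and moving cores}\label{P-core}
For $K>0$, define
\begin{align*}
\Sc_K&:=\{u\ge0:\ F[u]\le0,\ \textstyle\liminf_{|m|\to\infty}u/\uh\ge K\},\\
\Tc_K&:=\{u\ge0:\ u\not\equiv0,\ F[u]\ge0,\ \textstyle\limsup_{|m|\to\infty}u/\uh\le K\}.
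\end{align*}
Since $\partial_1\uh=-\uh/(2r)$, the predictor is monotone and both sets are invariant under $\tau^{\pm1}$. We define
\begin{equation}\label{Kdef}
K_+:=\sup\{K:\Sc_K\ne\emptyset\},\qquad K_-:=\inf\{K:\Tc_K\neq\emptyset\},
\end{equation}
for the moment as elements of $[0,\infty]$. The load of every crack equilibrium satisfies $K_-\le K\le K_+$.

\begin{lemma}\label{lem:bounds}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $u\in\Sc_K$ and $u\ge A$ on $\Gamma$, then $u\ge W^-_{K,B_0}$.
\item Let $u$ be monotone, with $0\le u\le C(1+\uh)$, $\inf_\Sigma u<A$, and $F[u]\ge0$ for $m_1>0$. Then $u\to0$ along $\Pi$, and for all large $\rho$
\begin{equation}\label{ring}
u<W^+_{0,B(\rho)}\quad\text{for }\rho\le|m|\le\rho+3 .
\end{equation}
\item Let $u\in\Tc_K$ satisfy \eqref{ring} with $\rho\ge r_0$, and let $u\le a_*$ on $\Pi\cap\{|m|\ge\rho\}$. Then $u\le W^+_{K,B(\rho)}$ for $|m|\ge\rho$.
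\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $W=W^-_{K',B_0}$ with $K'<K$. Where $W>u$ we have $|m|>r_0$, and hence $\Lc W\ge f(W)\one_\Pi\ge f(u)\one_\Sigma\ge\Lc u$. Apply (C) and let $K'\uparrow K$.

(ii) The limits $b_j:=\lim_{m_1\to\infty}u(m_1,j+\frac12)$ are bounded in $j$ and form a subsolution. Thus $\psi_2'(b_{j+1}-b_j)$ is nondecreasing in $j$ and at least $f(b_0)\ge0$. Boundedness forces $b$ to be constant with $f(b_0)=0$. Since $b_0<A$, we get $b=0$.

It follows that $u/(r\Theta)\to0$ at infinity. Indeed, along sequences on which $r\Theta\to\infty$ this follows from $u\le C(1+\uh)$. Sequences on which $r\Theta$ is bounded escape to the right within finitely many rows. This proves \eqref{ring}.

(iii) Let $W=W^+_{K',B(\rho)}$ with $K'>K$. Where $|m|>\rho+1$ and $u>W$, we have $\Lc u\ge f(u)\one_\Sigma\ge f(W)\one_\Pi\ge\Lc W$. Apply (C) and let $K'\downarrow K$.
\end{proof}

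\begin{lemma}\label{lem:perron}
Let $\chi$ be monotone, with $0\le\chi\le W^+_{K,B}$ for some $B$, $\chi\ge A$ on $\Gamma$, and $F[\chi]\ge0$ for $m_1>0$. If $\mathcal C:=\{v\in\Sc_K:v\ge\chi\}$ is nonempty, then it has a least element $u$. This element is monotone and satisfies $|u-K\uh|\le Cr^{-1/4}\Theta$. Moreover, $F[u]=0$ wherever $F[\chi]\ge0$.
\end{lemma}
\begin{proof}
By (M) and Lemma \ref{lem:bounds}(i), $u:=\inf\mathcal C$ belongs to $\mathcal C$ and lies above $W^-_{K,B_0}$. It is monotone because $\tau u\in\mathcal C$. If $F[u](m)<0$, then $u(m)=\chi(m)$, since otherwise we could lower $u(m)$. In that case (M) gives $F[\chi](m)<0$.

For the upper bound, let $V:=W^+_{K,1}+C$. For large $C$ we have $V\ge\chi$ everywhere, and $V>u$ on $\Pi$ and for $|m|\le r_0$. By Lemma \ref{lem:W}, $\min\{u,V\}\in\mathcal C$, so $u\le V$. Also $\inf_\Sigma u<A$, since otherwise $\Lc u\le0$ everywhere, contrary to (R). Hence \eqref{ring} holds for some $\rho\ge r_0$ with $B(\rho)\ge B$. The function equal to $u$ for $|m|<\rho+1$ and to $\min\{u,W^+_{K,B(\rho)}\}$ elsewhere belongs to $\mathcal C$. By minimality it equals $u$.
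\end{proof}

\begin{lemma}\label{lem:sub}
If $\Tc_K\ne\emptyset$, then it contains a monotone $\chi$ with $\chi\ge A$ on $\Gamma$ and $\chi\le W^+_{K,B}$ for some $B$.
\end{lemma}
\begin{proof}
For $u\in\Tc_K$, let $\chi:=\sup_{n\ge0}\tau^{-n}u$. If $K'>K$, then $u\le K'\uh$ outside a finite set. Since $\uh$ is monotone and tends to infinity to the left along each row, the same is true of $\chi$. So $\chi\in\Tc_K$, and $\chi$ is monotone.

Suppose that $\chi\le M$ on $\Sigma$. In the box $|x_1|\le L$, $x_2\le L$, compare $\chi$ with
\[
V:=M+L^{-5/4}\big(x_1^2+2x_2(2L-x_2)\big).
\]
For large $L$ we have $V\ge\chi$ on the boundary of the box. Inside it $\Lc V<0$, because $|\nabla V|\le CL^{-1/4}$ and $\psi_i''(0)=1$. Applying (C) and letting $L\to\infty$ gives $\chi\le M$ everywhere. By (R), $\chi$ is constant. It is then zero, since $\chi\le C\uh$, and this is a contradiction.

Thus a translate of $\chi$ is at least $A$ on $\Gamma$. The upper bound follows from Lemma \ref{lem:bounds}(ii) and (iii).
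\end{proof}

\begin{prop}\label{prop:exist}
If $\Sc_K$ and $\Tc_K$ are nonempty, then there is a monotone crack equilibrium with $|u-K\uh|\le Cr^{-1/4}\Theta$.
\end{prop}
\begin{proof}
A translate of any element of $\Sc_K$ lies above $A\one_\Gamma$. Lemma \ref{lem:perron} with this obstacle gives a monotone $v\in\Sc_K$ with $v\ge A$ on $\Gamma$ and $v\ge W^-_{K,B_0}$. Take $\chi$ from Lemma \ref{lem:sub}. Then $\limsup(\chi-\tau^nv)\le0$ at infinity for every $n\ge0$.

For large $n$ we have $\tau^nv\ge\chi$ at the finitely many sites of $\Pi$ where $\chi>a_*$. Wherever $\chi>\tau^nv$, it follows that
\[
\Lc\chi\ge f(\chi)\one_\Sigma\ge f(\tau^nv)\one_\Sigma\ge\Lc\tau^nv .
\]
By (C), $\chi\le\tau^nv$. Now apply Lemma \ref{lem:perron} with the obstacle $\chi$.
\end{proof}

When one of the two sets is empty, the core can be moved without changing the far field.

\begin{lemma}\label{lem:move}
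Let $K>K_+$. There is a positive subsolution $v_0$ with load $K$ such that, for every finite $E\subset\La^+$, there is a $C^1$ path $v(t)$, $0\le t\le T$, of positive functions equal to $v_0$ outside a fixed finite set, with
\[
v(0)=v_0,\qquad 0\le\dot v\le F[v],\qquad v(T)\ge\tau v_0\ \text{ on }E .
\]
For $0<K<K_-$ the same holds with a positive supersolution $v_0$, with $F[v]\le\dot v\le0$, and with $v(T)\le\tau^{-1}v_0$ on $E$.
\end{lemma}
\begin{proof}
Let $\chi\ge0$ have load $K>K_+$. Solve $\dot v^L=\max\{F[v^L],0\}$ for $|m|\le L$, with $v^L=\chi$ initially and for $|m|>L$. The solution is bounded by the maximum of $\chi$ over $\{|m|\le L+1\}$, and it is nondecreasing in $t$ and in $L$. Its limit $v^L(\infty)$ is a supersolution for $|m|\le L$. If $v^L(\infty)$ stayed bounded at one site as $L\to\infty$, then by (H) it would converge to an element of $\Sc_K$. Hence it tends to infinity at every site.

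While $F[v^L](m)<0$, the site $m$ is at rest and $F[v^L](m)$ is nondecreasing. So the inequality $F[v^L](m)\ge0$ persists once it holds. In particular, it holds at every site that has moved.

Start with $\chi=\max\{W^-_{K,B_0},0\}$, which is a positive subsolution outside a finite set. For suitable $L$ and $t$, all sites of this set have moved, and $v_0:=v^L(t)$ is a positive subsolution. Repeating the construction with $\chi=v_0$ gives the path.

For $K<K_-$, use $\dot v^L=\min\{F[v^L],0\}$ and start from $W^+_{K,1}$. The solution stays positive because $\dot v^L\ge-Cv^L$. The limit of $v^L(\infty)$ as $L\to\infty$ is a nonnegative subsolution below the starting function. It vanishes because $\Tc_K=\emptyset$, and the same two steps apply.
\end{proof}

\subsection{Barriers in the strip}
We first record some properties of $U$. Let $z=x_1+ix_2$. The map $\xi=(1-e^{-\pi z})^{1/2}$ sends the strip to the first quadrant. It takes the crack $\{x_1<0,\,x_2=0\}$ to the imaginary axis, the rest of the lower boundary to $(0,1)$, and the upper boundary to $(1,\infty)$. After an even reflection, Poisson's formula gives
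\[
U[h,0]=\frac1\pi\int_{|y|>1}\frac{\operatorname{Im}\xi}{|\xi-y|^2}\,h\big(-\tfrac1\pi\log(y^2-1)\big)\,dy .
\]
Near zero, $\xi$ is $\sqrt{\pi z}$ times a real power series with constant term one. Hence $U[h,\ell](x)/\uh(x-\ell e_1)$ tends to \eqref{sif} at the tip, uniformly in $\ell$ and for $h$ in bounded sets.

The function $Z:=U[1,0]$ satisfies $\partial_2Z+i\partial_1Z=1/\xi$. In particular $\partial_2Z\ge0$. Also $Z\to1$ as $x_1\to-\infty$ and $Z/x_2\to1$ as $x_1\to+\infty$, uniformly in $x_2$, and $\nabla Z$ converges exponentially at both ends.

For $h\ge0$, the maximum principle shows that $U[h,\ell]$ is nondecreasing in $h$ and in $\ell$. It lies between $\inf h$ and $\sup h$ times $U[1,\ell]$. With $p=(H\ell,0)$, $d=\min\{|m-p|,H\}$ and $\vartheta$ as in Lemma \ref{lem:cons}, these facts and standard elliptic estimates give
\begin{equation}\label{Ubounds}
c\,d^{1/2}\vartheta\le U_H[1,\ell]\le Cd^{1/2}\vartheta,\qquad|\nabla^kU_H[h,\ell]|\le C_kd^{1/2-k}.
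\end{equation}

Fix a smooth cut-off $\zeta\ge0$ equal to one on $[0,\frac14]$ and to zero on $[\frac12,\infty)$. Let
\[
Y:=\zeta(r)\,r\Theta+C_0x_2^2Z .
\]
We have $\Delta(r\Theta)=\frac34\Theta/r$ and $\Delta(x_2^2Z)\ge2Z$. For a large constant $C_0$, therefore,
\begin{equation}\label{Y}
\Delta Y\ge cZ\min\{r,1\}^{-3/2},\qquad0\le Y\le CZ,\qquad Y/\uh\to0\ \text{ as }r\to0 .
\end{equation}

\begin{prop}\label{prop:barrier}
On a compact time interval, let $h(t,x)$ have the smoothness and positivity assumed of $g$. Let $\lambda(t)$ be affine, and put $k(t):=\Kc[h(t),\lambda(t)]$. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda$ is strictly increasing and $\min k>K_+$, or
\item $\lambda$ is constant and some crack equilibrium has load less than $\min k$.
\end{enumerate}
Then, for every small $\eta>0$ and all large $H$, there is a function $V$, piecewise Lipschitz in time and with only downward jumps, such that $\nu\dot V\le F[V]$ for $m_2<H$ and
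\begin{equation}\label{Vbounds}
U_H[h-\eta,\lambda-\eta]\le V\le U_H[h+\eta,\lambda+\eta].
\end{equation}
There is likewise a supersolution satisfying \eqref{Vbounds} if $\lambda$ is strictly decreasing and $\max k<K_-$, or if $\lambda$ is constant and some crack equilibrium has load greater than $\max k$. If $h$ and $\lambda$ do not depend on time, neither does $V$.
\end{prop}
\begin{proof}
We construct the subsolution in case (i), and list the changes for the other cases at the end. In this proof $r,\Theta,\uh,d$ and $\vartheta$ are centred at $p(t)=(H\lambda(t),0)$.

\paragraph{Step 1: the outer function.}
For $\delta\in(0,1]$, let
\[
O:=U_H[h,\lambda]+\delta\sqrt H\,Y\Big(\frac{m-p}H\Big)-B\,\zeta\Big(\frac rH\Big)r^{-1/4}\Theta .
\]
Choose $K_+<K_0<K_1<\min k$. There are $\eps\in(0,\frac14)$ and $K_2$, independent of $\delta$ and $H$, such that the sum of the first two terms lies between $K_1\uh$ and $K_2\uh$ for $r\le\eps H$. Put $B:=K_2\rho^{3/4}$, so that $O\le0$ for $r\le\rho$.

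For $r\ge\rho$ and $\rho$ large, Lemma \ref{lem:cons} applies with $M=Cd^{1/2}$, where $C$ does not depend on $\rho$, $\delta$ or $H$. Moreover,
\[
\dot O=U_H[\partial_th+\dot\lambda\,\partial_xh,\lambda]-H\dot\lambda\,\partial_1O,\qquad\text{so}\qquad|\dot O|\le CHd^{-1/2}\vartheta .
\]
Here we used that $\partial_1O$ vanishes on the axis to the right of $p$. By \eqref{Ubounds} and \eqref{Y},
\begin{align*}
\vartheta^{-1}\big(\Lc O-f(O)\one_{\Pi_p}-\nu\dot O\big)\ge{}&c\,\delta H^{-1/2}d^{-1}-C\nu Hd^{-1/2}-Cd^{-5/2}\\
&+cBd^{-9/4}\one_{\{d<H/4\}}-CBH^{-9/4}\one_{\{d\ge H/4\}}.
\end{align*}
The second term is negligible against the first, because $\nu H^2\to0$. For $d<H/4$, the fourth term absorbs the third once $\rho$ is large. For $d\ge H/4$, the first term absorbs the third and the fifth once $H$ is large. Thus
\begin{equation}\label{outer}
\nu\dot O\le\Lc O-f(O)\one_{\Pi_p}\qquad\text{for }r\ge\rho .
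\end{equation}

\paragraph{Step 2: the inner function.}
Take $v_0$ from Lemma \ref{lem:move} with load $K_0$. Enlarge $\rho$ so that $v_0\ge A$ on $\Gamma\cap\{|m|\ge\rho-1\}$. Since $K_0<K_1$, there is $\rho'$, independent of $H$, such that
\begin{equation}\label{cross}
O>\tau^nv_0\qquad\text{whenever }\rho'\le r\le\eps H\text{ and }|n-p_1|\le1 .
\end{equation}
Let $v$ be the path given by Lemma \ref{lem:move} for $E=\{|m|\le\rho'+1\}$. Extend $\lambda$ affinely, define $t_n$ by $H\lambda(t_n)=n$, and put
\[
I(t):=\tau^nv\big(\min\{T,(t-t_n)/\nu\}\big)\qquad\text{for }t_n\le t<t_{n+1}.
\]
On these intervals $\nu\dot I\le F[I]$. For large $H$ their length exceeds $\nu T$.

\paragraph{Step 3: gluing.}
Let $V:=\max\{I,O\}$ for $r\le\eps H$, and $V:=O$ elsewhere. The path $v$ differs from $v_0$ only on a fixed finite set. So by \eqref{cross} there is $\rho''$, independent of $H$, such that $V=O$ for $r\ge\rho''$.

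Wherever $V=O$, we have $r>\rho$, because $I>0$. If such a site lies in $\Sigma\setminus\Pi_p$, then $O\ge I\ge A$ or $O\ge c\sqrt H$, and so $f(O)=0$. Hence \eqref{outer} and (M) give $\nu\dot V\le F[V]$ almost everywhere in time.

At time $t_{n+1}$, the function $I$ jumps from $\tau^nv(T)$ to $\tau^{n+1}v_0$. For $r<\rho'$ this jump is downward, by the choice of $E$. For $r\ge\rho'$ the new value of $V$ is $O$, by \eqref{cross}. So $V$ never jumps upwards.

\paragraph{Step 4: the bounds.}
Take $\delta$ small and enlarge $\rho''$. Then $|O-U_H[h,\lambda]|\le\eta\,U_H[1,\lambda]$ for $r\ge\rho''$, which gives \eqref{Vbounds} there. For $r\le\rho''$, the function $V$ lies between two positive constants independent of $H$. On that set the left side of \eqref{Vbounds} tends to zero and the right side to infinity.

\paragraph{The remaining cases.}
If $\lambda$ is constant, take $I:=\tau^{\lfloor H\lambda\rfloor}v_0$, where $v_0$ is the given equilibrium and $K_0$ is its load. It is positive by (H).

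For supersolutions, choose $\max k<K_1<K_0$, with $K_0<K_-$ in the moving case. Reverse the signs of the two corrections in $O$, and use $\min\{I,O\}$. Take $\delta$ so small that the first two terms of $O$ have a nonnegative sum, and $K_2$ so large that $\tau^nv_0<K_2\uh$ for $|n-p_1|\le1$. Then $O>I$ for $r\le\rho$, and $f(O)\ge0$ everywhere. The inequalities \eqref{outer} and \eqref{cross} are reversed. The path $\tau^nv$ now runs on $[t_n,t_{n-1})$, and the rest of the proof is unchanged.
\end{proof}

\subsection{Proofs for the trapping range}\label{P-range}
\subsubsection{Proof of Theorem \ref{thm:range}}\mbox{}

\paragraph{Step 1: $K_-\le\sqrt\gamma\le K_+$.}
Let $K>K_+$, let $\eta$ be small and let $L$ be large. Take the subsolution $V$ of Proposition \ref{prop:barrier} for $h=K$ and $\lambda(t)=Lt$ on $[0,1]$, with $\nu=H^{-3}$. Put $u^0:=U_H[K+2\eta,\eta]$, so that $u^0\ge V(0)$. By the limits of $Z$ at infinity, there is $L_0$, independent of $L$, such that $u^0\ge V(t)$ whenever $m_1/H\notin[-L_0,L+L_0]$.

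Run the gradient flow from $u^0$ inside this window, with the top row and all sites outside the window held fixed. The solution $u$ stays above $V$. Consider the energy of the bonds in $\La^+$ that meet the window, together with half the energy of its plane bonds. This quantity does not increase. By \eqref{Ubounds} and the behaviour of $\nabla Z$, it is initially at most
\[
H\big(\tfrac12(K+2\eta)^2L+C\big)+o(H),
\]
with $C$ independent of $L$. At $t=1$ all plane bonds with $0<m_1<H(L-1)$ are broken, so it is at least $\frac\gamma2H(L-1)-o(H)$. Letting $H\to\infty$, then $L\to\infty$, and then $\eta\to0$, we obtain $K^2\ge\gamma$.

If $0<K<K_-$, use the supersolution with $\lambda(t)=-Lt$, the initial state $U_H[K-2\eta,-\eta]$ and the window $[-L-L_0,L_0]$. The initial energy is at most $H(\frac\gamma2L+C)+o(H)$. At $t=1$, in each column with $-H(L-1)<m_1<0$, the solution rises from $o(1)$ on $\Sigma$ to $(K-2\eta)\sqrt H$ on the top row. By Jensen's inequality, each such column has energy at least $\frac12(K-2\eta)^2-o(1)$. Hence $K^2\le\gamma$.

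\paragraph{Step 2: finite energy, and $K_+<\infty$.}
Let $u$ be an equilibrium given by Proposition \ref{prop:exist}, and put $\bar u:=u-K\uh$. Then $\bar u=O(r^{-1/4})$, so the bulk strains of $u$ tend to zero at infinity. Outside a finite set, Lemma \ref{lem:cons} gives
\[
\Lc u-\Lc(K\uh)=\big(f(u)-f(K\uh)\big)\one_\Pi+O(r^{-5/2}).
\]
Test this with $\zeta_L^2\bar u$, where $\zeta_L:=\zeta(r/L)$. The $\psi_i$ are uniformly convex near zero, and $f$ is increasing there. We obtain
\[
\sum_{b\text{ bulk}}\zeta_L^2|D_b\bar u|^2\le C+C\sum\bar u^2|D\zeta_L|^2+C\sum r^{-5/2}|\bar u|\le C .
\]
Thus $D\bar u$ is square summable.

Next we use a discrete inequality modelled on Rice's $J$-integral \cite{Ri}. Test $F[u]=0$ with $\zeta_Lw$, where $w:=\tau u-u\ge0$. By convexity, $\psi_b'(D_bu)D_bw\le\psi_b(D_b\tau u)-\psi_b(D_bu)$. Summation by parts, over the bonds $b=(m,m+e_i)$ of $\La^+$, gives
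\[
\sum_\Sigma f(u)\zeta_Lw\ge-\sum_b\Big(\big(\zeta_L(m+e_1)-\zeta_L(m)\big)\psi_b(D_bu)+\psi_b'(D_bu)\,w(m+e_i)\,D_b\zeta_L\Big).
\]
As $L\to\infty$, the right side tends to
\[
K^2\int_{x_2>0}\Big(\partial_1\uh\,\nabla\uh\cdot\nabla\zeta-\tfrac12|\nabla\uh|^2\partial_1\zeta\Big)dx
=\frac{K^2}\pi\int_0^\pi\big(\sin^2\tfrac\theta2+\tfrac12\cos\theta\big)d\theta=\frac{K^2}2 .
\]
The sum of $w$ over the sites of $\Sigma$ where $u<A$ telescopes to the value of $u$ at the last site where $u\ge A$. By (H), this value is at most $CA$. Hence $K^2\le CA\max f$. Proposition \ref{prop:exist} applies to every $K\in(K_-,K_+)$, and $K_-\le\sqrt\gamma$. Therefore $K_+<\infty$.

\paragraph{Step 3: the endpoints.}
Let $K_n\uparrow K_+$, and take monotone $u_n\in\Sc_{K_n}$ from Lemma \ref{lem:perron} with the obstacle $A\one_\Gamma$. Translate them so that $u_n\ge A$ on $\Gamma$ and $u_n<A$ on $\Pi$. By (H), a subsequence converges pointwise. By Lemma \ref{lem:bounds}(i), its limit lies in $\Sc_{K_+}$.

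Let $K_n\downarrow K_-$, and take monotone $\chi_n\in\Tc_{K_n}$ from Lemma \ref{lem:sub}. Translate them so that $\chi_n>a_*$ on $\Gamma$ and $\chi_n\le a_*$ on $\Pi$. Put $M_n:=\max_{|m|\le r_0}\chi_n$. By (C), applied first with loads slightly larger than $K_n$,
\[
\chi_n\le W^+_{K_n,1}+M_n .
\]
So for a fixed $C$, the function $y:=M_n+C-\chi_n$ is nonnegative for $|m|\le r_0+1$. It satisfies $\Lc y\le0$, and it equals $C$ at some site with $|m|\le r_0$. Applying (H) along a path from that site to $(\frac12,\frac12)$ shows that $M_n$ is bounded.

A subsequence of $\chi_n$ therefore converges to a nonzero monotone subsolution $\chi$, to which Lemma \ref{lem:bounds}(ii) applies. For a fixed large $\rho$, \eqref{ring} then also holds for $\chi_n$ with $n$ large. Lemma \ref{lem:bounds}(iii) gives, in the limit, $\chi\le W^+_{K_-,B(\rho)}$ for $|m|\ge\rho$. If $K_-=0$, then $\chi\to0$ at infinity, and (C) gives $\chi=0$, which is false. So $K_->0$ and $\chi\in\Tc_{K_-}$.

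Proposition \ref{prop:exist} now applies to every $K\in[K_-,K_+]$.

\paragraph{Step 4: stability.}
If $K>K_-$, we may take the obstacle $\chi$ in Proposition \ref{prop:exist} from $\Tc_{K_-}$. Then $u\ne\chi$, and so $u>\chi$ by (M). Suppose that $-\delta F[u]$ has a negative Dirichlet eigenvalue on a finite set. Its off-diagonal entries are nonpositive, so the lowest eigenvalue has an eigenfunction $y\ge0$. For small $\eps$, the function $u-\eps y$ is a supersolution above $\chi$, which contradicts minimality. This settles odd variations. Even variations decouple from odd ones and strain only bulk bonds, which are convex. \qed

\subsubsection{Proof of Theorem \ref{thm:generic}}
A crack equilibrium has only finitely many plane bonds with strain in $(s_*,R)$. Add to $\phi'$ a small bump of either sign, supported away from these strains. The equilibrium survives, while $\gamma$ changes.

If $K_-=K_+$, then after one such perturbation the trapping range contains both the old load and the new value of $\sqrt\gamma$, by Theorem \ref{thm:range}. So we may assume that $K_-<K_+$. Choose a bump that preserves equilibria at both endpoints and moves $\sqrt\gamma$ strictly between them. This proves density.

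For openness, let $\sqrt\gamma<K<K_+$, and let $u$ be an equilibrium with load $K_+$. For large $\rho$ we have $u<W^+_{K,B(\rho)}$ on $\{|m|\le\rho\}$. So $v:=\min\{u,W^+_{K,B(\rho)}\}$ lies in $\Sc_K$, and $F[v]<0$ far away.

Lowering $v$ slightly at a site where $F[v]<0$ keeps the inequality strict there, and makes it strict at the neighbours. After finitely many such steps, $F[v]<0$ at all the finitely many sites of $\Sigma$ where originally $a_*/2\le v\le2A$. The resulting function remains a supersolution under every uniformly small change of $f$ on $[a_*,A]$. So $K_+\ge K$ persists.

For $K_-<K<\sqrt\gamma$, argue in the same way with $\max\{u,W^-_{K,B}\}$, where $u$ has load $K_-$ and $B=K\rho^{3/4}$, raising sites in place of lowering them. Finally, $\gamma$ depends continuously on $\phi'$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{P-main}
Fix $\kappa<0$. Take a partition so fine that $|g(t')-g(t_i)|\le|\kappa|/2$ for $t'\in[t_{i-1},t_i]$, and let $\ell_i$ be given by \eqref{scheme}. We may assume that $\ell_n$ is finite. Let $\delta>0$ be so small that, for all $i$ and $\ell$,
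\begin{equation}\label{margin}
\Kc[g(t')-2i\delta,\ell-2i\delta]>K_i(\ell)\qquad\text{for }t'\in[t_{i-1},t_i].
\end{equation}
We claim that, for large $H$,
\begin{equation}\label{induct}
u_H(t_i)\ge U_H\big[g(t_i)-(2i+1)\delta,\ \ell_i-(2i+1)\delta\big].
\end{equation}
For $i=0$ this is the hypothesis. For the inductive step, use Proposition \ref{prop:barrier} on $[t_{i-1},t_i]$ with $h=g-2i\delta$ and $\eta=\delta$.

If $\ell_i>\ell_{i-1}$, let $\lambda+2i\delta$ run from $\ell_{i-1}$ to $\ell_i$. Since $K_i\ge K_+$ on this interval, \eqref{margin} gives hypothesis (i). Otherwise let $\lambda=\ell_i-2i\delta$. Since $K_i(\ell_i)\ge K_-$ and there is an equilibrium with load $K_-$, hypothesis (ii) holds.

In both cases, \eqref{Vbounds} and the inductive hypothesis give $V\le u_H$ at time $t_{i-1}$ and on the top row. The comparison principle and \eqref{Vbounds} yield \eqref{induct}.

Now choose $\kappa$ and $P$ with $\ell_n>\ell^-(t)-\eta/2$, and then $\delta$ with $(2n+1)\delta<\eta/2$. This gives the lower bound in \eqref{squeeze}. The upper bound follows in the same way, with $\kappa>0$ and supersolutions. Together the two bounds imply $\ell^-\le\ell^+$.

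(a) Let $c<c'$. Comparison with the scheme for $g+\frac12(c+c')$ shows that $\ell^+(t)$ for $g+c$ is at most $\ell^-(t)$ for $g+c'$. So the open intervals $(\ell^-(t),\ell^+(t))$ are disjoint for different $c$, and only countably many are nonempty.

(b) For small $\kappa$ the scheme stays in a fixed compact interval. There, each step is the projection onto an interval whose endpoints depend continuously on $(t_i,\kappa)$. Projections satisfy
\[
\big|\mathrm{proj}_{[\alpha,\beta]}x-\mathrm{proj}_{[\alpha',\beta']}x'\big|\le\max\{|x-x'|,|\alpha-\alpha'|,|\beta-\beta'|\},
\]
and repeating a projection has no effect. Passing to common refinements, we see that the schemes converge uniformly, as $(|P|,\kappa)\to0$, to a continuous limit. This is the usual construction of the play operator \cite{BS}. The stated properties pass to the limit from \eqref{scheme}.

(c) For small $\kappa$ the scheme never recedes, and $\ell_n=\min\{\ell\ge\ell_0:K(t,\ell)+\kappa\le K_+\}$. Hence
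\[
\ell^-(t)=\min\{\ell\ge\ell_0:K(t,\ell)\le K_+\},\qquad\ell^+(t)=\inf\{\ell\ge\ell_0:K(t,\ell)<K_+\}.
\]
Since $\ell^+(t)\le\ell^-(t')$ for $t<t'$, these differ for only countably many $t$. \qed

\subsection{Proofs for homogeneous crystals}\label{P-hom}
We label the site $(k+\frac12,\frac12)\in\Sigma$ by $k\in\Z$, and write $u_k$ for the value of $u$ there. Let $\Lc_0$ be the graph Laplacian of $\La^+$. The next lemma uses the Wiener--Hopf factorisation of \cite{Sl}.

\begin{lemma}\label{lem:WH}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a positive monotone solution $X$ of $\Lc_0X=2X\one_\Pi$ with load $K_*=\big(\frac{1+\sqrt2}2\big)^{1/2}$ and with
\[
2X_{-2}=2+\sqrt2,\qquad2X_{-1}=1+\sqrt2,\qquad2X_0=1,\qquad2X_1=2-\sqrt2 .
\]
Its vertical bulk strains lie in $[0,1-c]$ for some $c>0$.
\item The heat kernel $p_t$ of $\Lc_0-2\cdot\one_{\Sigma\cap\{k\ge1\}}$ satisfies
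\[
\int_0^\infty\max_{i,j\in\{-1,0\}}p_t(i,j)\,dt\le\sqrt2-\tfrac12 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $|z|=1$, let $y\in(0,1]$ solve $y+y^{-1}=4-z-z^{-1}$. Put $q:=3-2\sqrt2$ and $\Phi(z):=\big(\frac{1-z}{1-qz}\big)^{1/2}$. Then
\[
\frac{1-y}{1+y}=\Big(\frac{2-z-z^{-1}}{6-z-z^{-1}}\Big)^{1/2}=(\sqrt2-1)\,\Phi(z)\Phi(z^{-1}),\qquad\Phi(z)=1-(\sqrt2-1)z+\cdots .
\]
Define $w$ on the row $m_2=j+\frac12$ as the sequence of Fourier coefficients of the integrable function
\[
\frac{(1+\sqrt2)\,y^j}{(1+y^{-1})\,\Phi(z^{-1})} .
\]
Then $w\to0$ at infinity, and $\Lc_0w=0$ off $\Sigma$. On $\Sigma$, the operator $-\Lc_0$ acts on $w$ with the symbol $y^{-1}-1$. So $-\Lc_0w$ has the generating function $\Phi(z)$, and $(2-\Lc_0)w$ has the generating function $(1+\sqrt2)/\Phi(z^{-1})$. The first of these sequences is supported on $k\ge0$, and the second on $k\le0$. Hence
\begin{equation}\label{green}
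\big({-\Lc_0}+2\cdot\one_{\Sigma\cap\{k\ge1\}}\big)w=\delta_0,\qquad w_{-1}=\tfrac12,\quad w_0=\tfrac{\sqrt2}2,\quad w_1=\tfrac{\sqrt2-1}2 .
\end{equation}
By the maximum principle, $w$ is positive and is the only decaying solution.

(i) For the quadratic potential, \cite[Theorems 2.3 and 2.4]{BHO1} give a solution $\uh+\bar u$ on the lattice with the bonds across the negative axis removed, with $|D\bar u|\le Cr^{-3/2+\delta}$ for any $\delta>0$. Let $X$ be its odd part. Summing the bound along arcs starting on $\Pi$ shows that $X/\uh\to1$.

The function $\tau X-X$ decays and solves the equation in \eqref{green} with right side $2X_0\delta_0$. So it equals $2X_0w$. Since $X\to0$ to the right along each row, $X=2X_0\sum_{n\ge1}\tau^{-n}w$. Thus $X$ is positive and monotone. Rescale it so that $2X_0=1$. The listed values then follow from \eqref{green}. Moreover,
\[
\sum_{k\ge0}2X_kz^k=\frac{\Phi(z)}{1-z}=\big((1-z)(1-qz)\big)^{-1/2},
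\]
so $2X_k\sim((1-q)\pi k)^{-1/2}$. Since $2\uh_k\sim(\pi k)^{-1/2}$, the load is $(1-q)^{-1/2}=K_*$.

The vertical bulk strains form a decaying discrete harmonic function with boundary values $2X\one_\Pi\in[0,1]$. The strong maximum principle gives the last claim.

(ii) The function $\tau^{-1}w+2w_1w$ is positive and solves the equation in \eqref{green} with right side $\delta_{-1}$. Hence
\[
\int_0^\infty p_t(-1,-1)\,dt\le w_0+2w_1w_{-1}=\sqrt2-\tfrac12 .
\]
By translation, $p_t(0,0)$ is the kernel at $(-1,-1)$ for a larger killing set, so $p_t(0,0)\le p_t(-1,-1)$. Finally, $p_t(-1,0)^2\le p_t(-1,-1)\,p_t(0,0)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:explicit}}
We construct equilibria with a single nonlinear bond, a device familiar from lattice theories of fracture \cite{Th}. For $1\le s\le1+\sqrt2$, let
\[
u^s:=\alpha X+\beta\,\tau X,\qquad\alpha:=\phi'(s),\quad\beta:=(\sqrt2-1)(s-\alpha).
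\]
Then $\alpha,\beta\ge0$ and $\alpha+\beta=(\sqrt2-1)(s+\sqrt2\alpha)\le R$. For small $\eta_0$ the vertical bulk strains lie in $[0,1]$, so $\Lc u^s=\Lc_0u^s$. The plane bonds have the strains
\[
2u^s_{-1}=\sqrt2\,s+\alpha\ge R,\qquad2u^s_0=s,\qquad2u^s_1=(\sqrt2-1)s+(3-2\sqrt2)\alpha\le1 .
\]
On $\Sigma$, the function $\Lc_0u^s$ equals $0$ for $k<0$, $\alpha$ for $k=0$, and $2u^s_k$ for $k>0$. Hence $u^s$ is a crack equilibrium with load $K_*(\alpha+\beta)$. These loads form the right side of \eqref{explicit}.

The family runs continuously from $X$ to $\tau X$. Its translates therefore join into an infinite curve, which tends pointwise to zero at one end and to infinity at the other. Let $v$ be a crack equilibrium whose load exceeds all loads on the curve. On any half of the curve that includes the first end, all members lie below $v$ outside a common finite set. So there is a first member that touches $v$ from below. By (M) it equals $v$, which is impossible. Smaller loads are excluded by starting from the other end.

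This proves \eqref{explicit}. The limits follow because $\gamma\to\frac12$ as $R\downarrow1$. For the potential in Remark \ref{rem:free} we have $\alpha+\beta=1$, and the same proof applies. \qed

\subsubsection{Proof of Theorem \ref{thm:hom}}
We write $u=u_H$ and rescale time so that $\dot u=F[u]$. By comparison, $0\le u\le C\sqrt H$. In case (ii) we extend $u$ and its boundary values $G$ to negative times by their initial values.

\paragraph{Step 1: initial data.}
For (i), average $U_H[g(0),\ell_0+y]$ over $|y|\le H^{-1/2}$. By \eqref{Ubounds}, the bulk strains of the average are $O(H^{-1/4})$.

For (ii), Proposition \ref{prop:barrier} gives, for each small $\delta$, a stationary subsolution $V^-$ and supersolution $V^+$ with
\[
U_H[g(0)-2\delta,\ell_0-2\delta]\le V^-\le U_H[g(0),\ell_0]\le V^+\le U_H[g(0)+2\delta,\ell_0+2\delta].
\]
The middle function is monotone, because $g(0)$ is nonincreasing. So $\sup_{n\ge0}\tau^{-n}V^-$ is a monotone subsolution below $V^+$. The flow starting from it, with boundary values $G(0)$, increases to a monotone equilibrium below $V^+$. Let $\delta\to0$ slowly as $H\to\infty$.

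\paragraph{Step 2: vertical bonds.}
Fix a small $\eps>0$ and put $y:=H-m_2$. The functions $G\pm\eps(y-y^2/(2H))$ are a supersolution and a subsolution off $\Sigma$. Indeed, their vertical forces contribute at least $\eps/(2H)$ with the right sign, and all other terms are $O(H^{-3/2})$. On $\Sigma$ they enclose $u$. In case (i) they also enclose $u$ initially. By comparison, the vertical bonds adjacent to the top row have strain at most $\eps$ in modulus.

The strain $v$ of any other vertical bulk bond satisfies
\begin{equation}\label{vertical}
\dot v=\sum_\pm c_\pm\big(v(\cdot\pm e_1)-v\big)+S^\uparrow+S^\downarrow-2\psi_2'(v).
\end{equation}
Here the $c_\pm\ge0$ are bounded difference quotients of $\psi_1'$, and $S^\uparrow,S^\downarrow$ are the forces in the bonds directly above and below. The force in a plane bond lies in $[0,\psi_2'(s_*)]$, whatever its strain. The maximum principle therefore gives
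\begin{equation}\label{vbound}
-\eps\le v\le s_* .
\end{equation}
In case (ii), the stationary versions of these two comparisons give the required bounds at $t=0$. There one passes to a limit of horizontal translates in order to attain the supremum, and argues at a highest maximum point as in (C).

\paragraph{Step 3: horizontal bonds in case (i).}
Let $w:=\tau u-u$. It solves a linear diffusion equation with bounded nonnegative conductances, with the source $f(u_k)-f(u_{k-1})$ on $\Sigma$. This source vanishes unless $\min\{u_{k-1},u_k\}<A$. Initially and on the top row, $w=o(1)$.

Suppose that $\sup|w|$ first reaches $s_1$ at time $t_0$. By the maximum principle, there are a time $t\le t_0$ and neighbours $m,n\in\Sigma$ with
\[
u(t,m)<A,\qquad u(t,n)-u(t,m)>\tfrac34s_1 .
\]
Up to time $t_0$ we have $|\dot u|\le2C_1s_1+2\sigma\le4C_1s_1$. Put $\delta:=1/(16C_1)$. Then $t\ge\delta$, and $u(\cdot,n)\ge s_1/2$ on $[t-\delta,t]$. On this interval, whenever $u(m)\le A$, condition (L) gives
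\[
\dot u(m)\ge\psi_1'(s_1/2-A)-C_1A-2\sigma>A/\delta .
\]
Since $u\ge0$, it follows that $u(t,m)\ge A$, a contradiction.

\paragraph{Step 4: horizontal bonds in case (ii).}
Here $\psi_1(s)=s^2/2$ and $1\le\sigma\le s_*\le1+\eta_0$. We show that, near a maximum of the strain, only one plane bond is nonlinear for a long time. Lemma \ref{lem:WH}(ii) then bounds that maximum.

By recurrence, the killed random walk with kernel $p_t$ dies almost surely. Fix $T\ge1$ and a finite box $Q\subset\La^+$ around the origin such that, started from $k=-1$ or $k=0$, it dies before time $T$ and before leaving $Q$ with probability at least $\frac{19}{20}$. In this step, $c>0$ depends only on $T$ and $Q$.

\emph{A speed bound.} The hypothesis on $g$ gives $G(t')\le\tau G(t)$ for $|t-t'|\le1/(C\nu H)$. Since $u$ is stationary and monotone at negative times, comparison yields, for large $H$,
\begin{equation}\label{slide}
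u(t')\le\tau u(t)\qquad\text{for }|t-t'|\le2T+2 .
\end{equation}
In particular $w=\tau u-u\ge0$. It tends to zero as $|m_1|\to\infty$, uniformly in time, so it attains its maximum $M$.

Suppose that $M\ge1$. Let $t_0$ be a time at which $M$ is attained, and take a rightmost maximum point at that time. It is not on the top row, and at this point $\dot w\ge0$ and $\Lc\tau u<\Lc u$. So the point lies on $\Sigma$, and the source there is positive. After a translation it has the label $0$. Then $u_0(t_0)<A<1\le u_{-1}(t_0)$, and \eqref{slide} gives
\begin{equation}\label{drop}
u_{-2}(t)>A,\qquad u_{-2}(t)-u_1(t)\ge1\qquad\text{for }t_0-2T-2\le t\le t_0 .
\end{equation}
Put $J:=[t_0-T,t_0]$.

\emph{Only one plane bond is nonlinear.} We claim that
\begin{equation}\label{sep}
u_{k-1}(t)-u_k(t')\ge c\qquad\text{for }t,t'\in J,\ |k|\le2 .
\end{equation}
Let $h:=t'-t$ and $z:=\tau u-u(\cdot+h)$. This function is defined and nonnegative up to time $t$. Since $\psi_2''\le1$ and $f'\le2$,
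\[
\dot z_k\ge z_{k-1}+z_{k+1}-5z_k .
\]
At the time $t_1:=t-T-1$, \eqref{slide} gives
\[
z_k(t_1)+z_{k+1}(t_1+h)=u_{k-1}(t_1)-u_{k+1}(t_1+2h)\ge w_k(t_1).
\]
By \eqref{drop}, the right side is at least $\frac13$ for some $|k|\le1$. So $z_j\ge\frac16$ for some $|j|\le2$ at some time in $[t-2T-1,t-1]$. The differential inequality now gives \eqref{sep}.

Let $\eta_0<c$, and recall that $A\le\frac12(1+\eta_0)$. Let $n$ be the largest index such that $u_n>\frac12$ at some time in $J$. Then $n\ge-1$, and $n\le0$ by \eqref{sep} with $k=1$ and $t=t_0$. By \eqref{sep} with $k=n$, we have $u_{n-1}>A$ throughout $J$. So on $J$,
\[
f(u_k)=0\quad(k<n),\qquad f(u_k)=2u_k\quad(k>n).
\]

\emph{The nearby bulk bonds are linear.} Put $y:=s_*-v$ on vertical bulk bonds and $y:=\sigma-f(u)$ on plane bonds. By \eqref{vbound}, $y\ge0$, and on bulk bonds $y-\eta_0\le\sigma-\psi_2'(v)\le y$. So by \eqref{vertical}, $\dot y$ is at least the five-point Laplacian of $y$ minus $2\eta_0$. By \eqref{drop}, $y\ge1$ on the plane bond $k=-2$. Comparison over a time interval of length one gives $y\ge c-2\eta_0$ during $J$, on all vertical bulk bonds within distance two of $Q$. If $3\eta_0<c$, these bonds have $|v|\le1$.

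\emph{Conclusion.} On $J\times Q$ we therefore have
\[
\dot w=\Lc_0w-2w\one_{\Sigma\cap\{k\ge n+2\}}+f(u_n)\,\delta_n+\big(f(u_{n+1})-f(u_n)\big)\delta_{n+1}.
\]
The positive parts of the last two coefficients add up to $\max\{f(u_n),f(u_{n+1})\}\le\sigma$. Also $0\in\{n,n+1\}$. Duhamel's formula in $J\times Q$ and Lemma \ref{lem:WH}(ii), translated by $n+1$, give
\[
M\le\tfrac1{20}M+\big(\sqrt2-\tfrac12\big)(1+\eta_0).
\]
For $\eta_0<0.03$ this implies $M<1$, a contradiction.

\paragraph{Step 5: end of the proof.}
All bulk bonds stay in the range where the potentials of the homogeneous crystal agree with the $\psi_i$. So the odd extension of $u$ solves the gradient flow of that crystal, whose bounded solution is unique.

Finally, let $u$ be a monotone equilibrium from Theorem \ref{thm:range}. Its bulk strains tend to zero at infinity, and this replaces the estimates on the top row. The stationary form of \eqref{vertical} gives $0\le v\le s_*$. In class (L), a rightmost maximum point of $w$ is a site of $\Sigma$ with $u<A$. Force balance there gives $\psi_1'(w)\le C_1A+2\sigma$, and so $w<s_1$. In class (I), \eqref{slide} holds trivially, and Step 4 applies. \qed

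\end{document}
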